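\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmMain}{Main Theorem}
\newtheorem*{thmIntro}{Theorem}

\theoremstyle{remark}
\newtheorem*{example}{Example}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand\M{\mathbb{M}}
\newcommand\F{\mathbb{F}}
\newcommand\D{\mathcal{D}}
\newcommand\OO{\mathcal{O}}
\newcommand\m{\mathfrak{m}}
\newcommand\eps{\varepsilon}
\newcommand\sd{\mathbin{\triangle}}
\DeclareMathOperator\Sh{Sh}
\DeclareMathOperator\eq{eq}

\title{Distal dp-Minimal Groups are Virtually Abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C45, 03C60; Secondary 20A15, 17A35}

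\begin{document}

\begin{abstract}
We prove that every dp-minimal group interpretable in a distal structure has an abelian subgroup of finite index. Such groups were previously known to be virtually nilpotent. The main step is to show that, in a distal structure, a definable bi-additive map between dp-minimal abelian groups of finite exponent vanishes on a pair of subgroups of finite index. For this we turn a counterexample into a non-associative division ring in the Shelah expansion, and then into an infinite field of positive characteristic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent
Dp-minimality is a notion of one-dimensionality shared by strongly minimal, o-minimal, $C$-minimal and $P$-minimal structures. Since Reineke's theorem on minimal groups~\cite{Reineke}, one expects a one-dimensional group to be \emph{virtually abelian}, that is, to have an abelian subgroup of finite index. For dp-minimal groups this is false: Simonetta~\cite{Simonetta} found a counterexample in an algebraically closed valued field of positive characteristic. On the positive side, Simon~\cite{SimonOrdered} showed that dp-minimal groups are abelian-by-(finite exponent), and Stonestrom~\cite{Stonestrom} proved that those with a distal f-generic type are virtually nilpotent; see Wagner~\cite{Wagner} for the remaining case.

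\medskip\noindent
A dp-minimal group is known to be virtually abelian if it is left-ordered~\cite{DG} or torsion-free~\cite{Stonestrom}, if it is $\omega$-categorical~\cite{DW}, if it is profinite with a uniformly definable basis of open subgroups~\cite{Clausen}, or if it is interpretable in one of several kinds of valued fields of characteristic zero, among them the $p$-adically closed and the power bounded $T$-convex ones~\cite{HHP}. Fields of these last two kinds are \emph{distal} in the sense of~\cite{SimonDistal}, whereas the field behind Simonetta's example is not. This raises the question whether distality alone forces a dp-minimal group to be virtually abelian. We show that it does.

\begin{thmMain}
Let $G$ be a dp-minimal group interpretable in a distal structure. Then $G$ has a definable abelian subgroup of finite index.
\end{thmMain}

\noindent
By the results of Stonestrom and Simon, the essential case is that of a group of class~$2$ whose commutator map has finite exponent. We deal with it by proving the following, which also applies to rings (Corollary~\ref{cor:rings}).

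\begin{thmIntro}
Let $V$, $V'$, $W$ be dp-minimal abelian groups interpretable in a distal structure, and let $\beta\colon V\times V'\to W$ be a definable bi-additive map with $N\beta=0$ for some $N\geq1$. Then $\beta$ vanishes on $B\times B'$ for some definable subgroups $B\subseteq V$ and $B'\subseteq V'$ of finite index.
\end{thmIntro}

\noindent
Chernikov and Starchenko~\cite{CS} proved that distal structures do not interpret infinite fields of positive characteristic, and \cite[Proposition~2.3]{ACGZ} extends this to associative rings without zero-divisors. These results do not apply to~$\beta$, which may have many zeros and need not satisfy any identity. Our task is to produce a field from it.

\medskip\noindent
Section~\ref{sec:prelim} lists the facts that we use. In Section~\ref{sec:spaces} we study dp-minimal abelian groups of prime exponent, and show that in the distal case their connected subgroups define a valuation with densely ordered value set. In Section~\ref{sec:window} we localize $\beta$ at a suitable pair of values. This gives an infinite \emph{semifield} (a not necessarily associative division ring) in the Shelah expansion. Passing to infinitesimal neighborhoods is familiar from the work of Peterzil and Starchenko~\cite{PS} and of Johnson~\cite{Johnson}; here the neighborhoods are taken in the value set. In Section~\ref{sec:semifields} we rule out such semifields. The mechanism is modeled on the theorem of Kaplan, Scanlon and Wagner~\cite{KSW} that an infinite NIP valued field of positive characteristic has infinite residue field: connectedness makes additive maps surjective, and on a finite residue group they must then be injective. Section~\ref{sec:groups} completes the proofs. There we also observe that at the opposite end from distality the conclusion fails, even for groups of finite Morley rank.

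\subsection*{Conventions and notations}
Throughout, $T$ is a complete NIP theory with monster model $\M$, we put $\lambda:=2^{|T|}$, and $p$ is a prime. We work in $\M^{\eq}$, and ``definable'' allows parameters. A \emph{definable family} consists of the sets defined by one formula as its parameters range over a definable set. Sets are \emph{uniformly definable} if they all belong to one definable family. A \emph{$p$-space} is a definable abelian group $V$ with $pV=0$. For $X\subseteq V$ we write $\Sigma_nX$ for the set of sums of $n$ elements of $X$, and $\langle X\rangle$ for the subgroup generated by $X$. For finite nonempty $E$ we set $\mu_E(X):=|X\cap E|/|E|$. Our general reference is~\cite{Guide}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dp-minimality}
A set $X$ definable over a parameter set $P$ is \textbf{dp-minimal} if, whenever $a\in X$ and $I_1,\dots,I_m$ are mutually indiscernible over $P$, one can omit one of the $I_l$ so that the others are mutually indiscernible over $Pa$. (See \cite[Chapter~4]{Guide} for the equivalence with other definitions.) This property passes to definable subsets and to images under definable maps.

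We say that $X$ \emph{has a grid} if there are $k$ and a definable family such that, for every $n$, the family contains subsets $X_1,\dots,X_n,Y_1,\dots,Y_n$ of $X$ for which all $X_i\cap Y_j$ are nonempty, while no point lies in more than $k$ of the $X_i$ or in more than $k$ of the $Y_j$. By compactness a grid yields an inp-pattern of depth~$2$, so:

\begin{fact}\label{fact:grid}
A dp-minimal set has no grid.
\end{fact}

\noindent
Applied to cosets, this gives the following observation from~\cite{SimonOrdered}.

\begin{fact}\label{fact:compare}
For each definable family of subgroups of a dp-minimal group there is $k$ such that any two members $B$, $B'$ satisfy $[B:B\cap B']\leq k$ or $[B':B\cap B']\leq k$.
\end{fact}

\subsection{Consequences of NIP}

\begin{fact}[Vapnik-Chervonenkis; see {\cite[Chapter~6]{Guide}}]\label{fact:VC}
For each definable family $\mathcal F$ and $\eps>0$ there is $m$ such that every finite nonempty set $E$ contains points $e_1,\dots,e_m$ with $\big|\mu_E(X)-\frac1m|\{i:e_i\in X\}|\big|\leq\eps$ for all $X\in\mathcal F$.
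\end{fact}

\begin{fact}[Baldwin-Saxl~\cite{BS}]\label{fact:BS}
For each definable family of subgroups there is $m$ such that every finite intersection of members is the intersection of $m$ of them. In particular, the intersection of any collection of members of index $\leq k$ in a group $B$ is the intersection of $m$ of them, and has index $\leq k^m$ in $B$.
\end{fact}

\noindent
A type-definable subgroup $H$ of a $p$-space $V$ has a smallest type-definable subgroup of bounded index, which we denote by $H^0$. If $H$ is type-definable over a countable set, then $[H:H^0]\leq\lambda$. A \textbf{connected} subgroup is a type-definable subgroup $H$ with $H=H^0$. Every connected subgroup of $H$ lies in $H^0$, and $A(H^0)=A(H)^0$ for each definable homomorphism $A$.

If $B$ is a definable subgroup of $V$, then $B/B^0$ is compact of exponent $p$, hence profinite. Thus $B^0$ is the intersection of the definable subgroups of finite index in $B$, and every definable set containing $B^0$ contains one of them.

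\begin{fact}\label{fact:conn}
Let $V$ be a $p$-space.
\begin{enumerate}
\item If finitely many translates of a definable set $Y$ cover $V$, then $V^0\subseteq Y-Y$.
\item If $V$ is dp-minimal, then its connected subgroups are linearly ordered by inclusion.
\end{enumerate}
\end{fact}

\noindent
Part (1) holds because $V$ has a global $V^0$-invariant type~\cite{ChS}, which contains a translate of $Y$. Part (2) holds because the intersection of two type-definable subgroups has bounded index in one of them; see \cite[Section~2.2]{Stonestrom}.

\subsection{Distality and the Shelah expansion}
Distality of $T$ passes to $T^{\eq}$ by \cite[Corollary~1.27]{ACGZ}. Apart from Stonestrom's theorem, we use it only through the next two facts.

\begin{fact}[{\cite[Theorem~3.1 and Corollary~6.3]{CS}}]\label{fact:CS}
Suppose $T$ is distal.
\begin{enumerate}
\item For each definable set $V$ there are $\delta>0$ and a definable family such that for every finite $E\subseteq V$ with $|E|>1/\delta$, some member $X\subseteq V$ of the family satisfies $\delta\leq\mu_E(X)\leq1-\delta$.
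\item No infinite field of positive characteristic is definable in $\M^{\eq}$.
\end{enumerate}
\end{fact}

\noindent
Here (1) is the definable strong Erd\H{o}s-Hajnal property for the relation $x=y$.

The \emph{Shelah expansion} $\M^{\Sh}$ has a predicate for the trace on $\M$ of each set definable in an elementary extension. By compactness, directed unions and directed intersections of uniformly definable sets are definable in $\M^{\Sh}$.

\begin{fact}\label{fact:Sh}
The structure $\M^{\Sh}$ is NIP, and dp-minimal sets remain dp-minimal in it \textup{(}see \cite[Section~2]{JSW}\textup{)}. If $\M$ is distal, then so is $\M^{\Sh}$ \textup{(}Boxall-Kestner~\cite{BK}\textup{)}.
\end{fact}

\section{Dp-Minimal Groups of Prime Exponent}\label{sec:spaces}

\noindent
\emph{In this section $V$ is a $p$-space.} We exploit the abundance of finite subgroups of $V$.

\subsection{Almost periods}
Let $\mathcal F$ be a definable family of subsets of $V$ which is closed under translation. For a finite subgroup $E$ of $V$ and $g\in V$ put
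$$\|g\|_E:=\sup_{X\in\mathcal F}\mu_E\big(X\sd(X+g)\big).$$
This function of $g$ is symmetric and subadditive. The following lemma is a variant of a standard one; compare~\cite{AFZ}.

\begin{lemma}\label{lem:periods}
Let $\eps>0$. There are $c>0$ and a definable family such that for every finite subgroup $E$ of $V$:
\begin{enumerate}
\item $\|g\|_E\leq\eps$ for at least $c|E|$ elements $g\in E$;
\item some member $S$ of the family satisfies $\{g:\|g\|_E\leq\eps\}\subseteq S\subseteq\{g:\|g\|_E\leq2\eps\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:VC}, with error $\eps/3$, to the symmetric differences of members of $\mathcal F$. For (2), replace $\mu_E$ by the average over $e_1,\dots,e_m$ in the definition of $\|g\|_E$, and let $S$ be the set of $g$ where the result is at most $3\eps/2$.

For (1), sort the members of $\mathcal F$ by their traces on $\{e_1,\dots,e_m\}$. There are $r\leq2^m$ classes, and $\mu_E(X\sd X')\leq\eps/3$ for $X$, $X'$ in the same class. Take representatives $X_1,\dots,X_r$ and color $g\in E$ by the classes of $X_1+g,\dots,X_r+g$. If $g$, $g'$ have the same color, then $\|g-g'\|_E\leq\eps$, by the triangle inequality and $E$-invariance of $\mu_E$. Some color occurs at least $r^{-r}|E|$ times.
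\end{proof}

\begin{cor}\label{cor:order}
If $V$ is infinite, then every definable total preorder on $V$ has an infinite equivalence class.
\end{cor}

\begin{proof}
Otherwise all classes have size $\leq k$, for some $k$. Let $X_g$ be the set of $x$ which are strictly below $x+g$, and let $\mathcal F$ consist of the translates of the $X_g$. Let $E$ be a finite subgroup. There are at most $k|E|$ pairs $(x,g)\in E^2$ with $x$ equivalent to $x+g$. So for all but $2k$ elements $g\in E$, at least half of the cosets of $\langle g\rangle$ in $E$ are not contained in one class. Such a coset meets both $X_g$ and its complement, and hence meets $X_g\sd(X_g+g)$. Thus $\|g\|_E\geq1/(2p)$ for these $g$. For large $E$ this contradicts Lemma~\ref{lem:periods}(1).
\end{proof}

\begin{lemma}\label{lem:hull}
Let $E$ be a small subgroup of $V$ contained in a definable set $Y\subseteq V$. Then $E\subseteq H\subseteq Y-Y$ for some subgroup $H$ which is type-definable over a countable set.
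\end{lemma}

\begin{proof}
We look for definable sets $Y_n\supseteq E$ with $Y_0\subseteq Y-Y$ and $Y_{n+1}-Y_{n+1}\subseteq Y_n$; then $H:=\bigcap_nY_n$ works. By compactness it is enough to find them for finite $E$, with $Y_n$ in a definable family depending only on $Y$ and $n$. Put
$$\nu(g):=\sup_{a\in V}\big|\mu_E(Y+a)-\mu_E(Y+a+g)\big|.$$
Then $\nu$ is symmetric and subadditive, and vanishes on $E$. If $\nu(g)<1$, then $Y+g$ meets $E$, so $g\in Y-Y$. Let $\eps_n:=4^{-n-1}$. As in Lemma~\ref{lem:periods}(2), Fact~\ref{fact:VC} provides $Y_n$ with $\{\nu\leq\eps_n\}\subseteq Y_n\subseteq\{\nu\leq2\eps_n\}$, and these sets are as required.
\end{proof}

\subsection{Subgroups generated by definable sets}
\emph{In the rest of this section $V$ is dp-minimal.} By a \emph{cone} we mean a nonempty subset of $V$ closed under multiplication by $\F_p$.

\begin{prop}\label{prop:generate}
Let $X$ be a definable cone. Then $\langle X\rangle$ is definable, and has a definable subgroup of finite index contained in $\Sigma_{16}X$.
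\end{prop}

\begin{proof}
Name the parameters of $V$ and $X$. Let $(x_i)_{i\in I}$ be an indiscernible sequence in $X$, where $I$ is small and dense without endpoints. We first show that
$$s:=\sum_{l=1}^m\alpha_l(x_{i_l}-x_{j_l})\in\Sigma_2X\qquad\text{for $i_1<j_1<\dots<i_m<j_m$ and $\alpha_l\in\F_p$.}$$
Choose disjoint open intervals $I_l$ containing $i_l$, $j_l$, and indices $i_l<k_l<j_l$. By dp-minimality there is $l_0$ such that the sequences $(x_i)_{i\in I_l}$ with $l\neq l_0$ are mutually indiscernible over $s$. Since $s-\sum_{l\neq l_0}\alpha_l(x_{i_l}-x_{j_l})$ lies in $\Sigma_2X$, so does
$$s-\sum_{l\neq l_0}\alpha_l(x_{i_l}-x_{k_l})=\alpha_{l_0}(x_{i_{l_0}}-x_{j_{l_0}})+\sum_{l\neq l_0}\alpha_l(x_{k_l}-x_{j_l}).$$
This element has the same type as $s$, so $s\in\Sigma_2X$.

An element of the group generated by all $x_i-x_j$ has the form $\sum_l\alpha_l(x_{i_l}-x_{i_{l+1}})$ with $i_1<i_2<\cdots$. Separating even and odd $l$, we see that this group lies in $\Sigma_4X$. By Lemma~\ref{lem:hull} it is contained in a subgroup of $V$ which lies in $Y:=\Sigma_8X$ and is type-definable over a countable set.

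Suppose $Y+Y$ is not covered by finitely many translates of $Y$. By Ramsey and compactness there is an indiscernible sequence $(x_i^1,\dots,x_i^{16})_{i\in I}$ in $X^{16}$, with $I$ as above and $|I|>\lambda$, such that the sums $s_i:=\sum_rx_i^r$ satisfy $s_i-s_j\notin Y$ for $i\neq j$. For each $r$ take a subgroup $H_r\subseteq Y$ as above containing all $x_i^r-x_j^r$, and let $C$ be the largest of the $H_r^0$. Then $C$ has index $\leq\lambda$ in $H_1+\dots+H_{16}$. Hence $s_i-s_j\in C\subseteq Y$ for some $i\neq j$, a contradiction.

Thus $Y+Y\subseteq Y+F$ for a finite $F\subseteq\langle X\rangle$. It follows that $\langle X\rangle=Y+\langle F\rangle$, where $\langle F\rangle$ is finite. So $\langle X\rangle$ is definable, and $\langle X\rangle^0\subseteq Y-Y=\Sigma_{16}X$ by Fact~\ref{fact:conn}(1).
\end{proof}

\noindent
By compactness, if $X$ varies in a definable family, then the subgroups in Proposition~\ref{prop:generate} may be chosen uniformly definable, with a common finite bound on their indices.

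\begin{cor}\label{cor:intersection}
Every connected subgroup of $V$ is an intersection of definable subgroups. The intersection of a small nonempty family of connected subgroups is connected.
\end{cor}

\begin{proof}
Let $C$ be connected and $Z\supseteq C$ definable. Compactness gives a definable cone $X\supseteq C$ with $\Sigma_{16}X\subseteq Z$. Every definable subgroup of finite index in $\langle X\rangle$ contains $C$, so the first statement follows from Proposition~\ref{prop:generate}.

Now let $H=\bigcap_iC_i$ with $C_i$ connected, and let $B\supseteq H^0$ be a definable subgroup. Then $H+B$ is a finite extension of $B$, so it is definable and contains some $C_i$. Hence $H\subseteq C_i\subseteq B$. By the first statement, $H=H^0$.
\end{proof}

\subsection{The distal case}
\emph{In the rest of this section $T$ is distal.}

\begin{lemma}\label{lem:split}
There are $k$ and a definable family $\D=\D_V$ of subgroups of $V$ such that for every finite subgroup $E$ with $|E|\geq k$, some $B\in\D$ satisfies $1<[E:E\cap B]\leq k$.
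\end{lemma}

\begin{proof}
Take $\delta\leq1/2$ and a family as in Fact~\ref{fact:CS}(1), and let $\mathcal F$ be its closure under translation. Let $|E|>1/\delta$, and take $Z\in\mathcal F$ with $\delta\leq\mu_E(Z)\leq1-\delta$. The average of $\mu_E(Z\sd(Z+g))$ over $g\in E$ is $2\mu_E(Z)(1-\mu_E(Z))\geq\delta$. So $\|g\|_E\geq\delta$ for some $g\in E$.

Apply Lemma~\ref{lem:periods} with $\eps:=\delta/(64p)$ to get $c$ and $S$, and let $X:=\F_p\cdot S$. Let $B\subseteq\Sigma_{16}X$ be as in Proposition~\ref{prop:generate}, chosen uniformly. Then $\|b\|_E\leq32p\eps<\delta$ for $b\in B$, so $E\not\subseteq B$. Moreover $[E:E\cap\langle X\rangle]\leq1/c$, and $[\langle X\rangle:B]$ is bounded independently of~$E$.
\end{proof}

\begin{prop}\label{prop:dense}
Let $C'$ be a nonzero connected subgroup of $V$.
\begin{enumerate}
\item For each connected $C\subsetneq C'$ there is $B\in\D$ with $C\subsetneq B^0\subsetneq C'$.
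\item $C'$ is the union of its proper connected subgroups.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L$ be any subgroup of index $>\lambda$ in $C'$. We claim that some $B\in\D$ satisfies $B^0\subsetneq C'$ and $B^0\not\subseteq L$. Take a subgroup $E\subseteq C'$ of size $\lambda^+$ with $E\cap L=0$. Lemma~\ref{lem:split} and compactness give $B\in\D$ with $C'\not\subseteq B$ and $[E:E\cap B]\leq k$. Then $B^0\subsetneq C'$ by Fact~\ref{fact:conn}(2), and $E\cap B^0\neq0$ since $[B:B^0]\leq\lambda$. This proves the claim, and taking $L=C$ gives (1).

Now let $L$ be the union of the proper connected subgroups of $C'$. By the claim, $L$ has bounded index in $C'$. Let $M$ be a small model over which $C'$ is type-definable, and put
$$Y:=\big\{a-b:a,b\in C',\ \operatorname{tp}(a/M)=\operatorname{tp}(b/M)\big\}.$$
This is a type-definable cone which generates a subgroup of bounded index in $C'$. Also $Y\subseteq L$, because congruence modulo $L$ is a bounded $M$-invariant equivalence relation on $C'$. For each definable cone $X\supseteq Y$, the definable group $\langle X\rangle$ contains $C'$, and so $C'\subseteq\Sigma_{16}X$ by Proposition~\ref{prop:generate}. By compactness $C'\subseteq\Sigma_{16}Y\subseteq L$.
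\end{proof}

\subsection{Levels}\label{sec:levels}
For $x,y\in V^0$ write $x\preccurlyeq y$ if every connected subgroup containing $y$ contains $x$. This is a total preorder. We denote its strict part by $\prec$ and its equivalence relation by $\asymp$. The class $\ell(x)$ of a nonzero $x$ is its \textbf{level}, and $\ell(0):=-\infty$. We have $\ell(x+y)\leq\max\{\ell(x),\ell(y)\}$, with equality if $\ell(x)\neq\ell(y)$. Connected subgroups are downward closed, and $x\prec y$ iff some connected subgroup contains $x$ but not $y$. Proposition~\ref{prop:dense} gives:
\begin{enumerate}
\item[(L1)] no nonzero connected subgroup has a largest level; hence the levels are densely ordered;
\item[(L2)] for levels $s<s'$ there is $B\in\D$ such that $B^0$ contains the elements of level $s$ and omits those of level $s'$.
\end{enumerate}
A \textbf{shell} is a set $C'\setminus C$ where $C\subsetneq C'$ are connected.

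\begin{lemma}\label{lem:shells}
Let $B_*$ be a definable subgroup with $B_*^0\neq V^0$. There is a definable family which, for every $n$, contains pairwise disjoint sets $Z_1,\dots,Z_n\subseteq V\setminus B_*$, each of which is a union of cosets of $B_*$ and contains a shell.
\end{lemma}

\begin{proof}
Every shell $C'\setminus C$ contains $\lambda^+$ pairwise disjoint shells. Indeed, given $w\in C'\setminus C$, Proposition~\ref{prop:dense}(2) and Corollary~\ref{cor:intersection} yield a strictly decreasing sequence, of length $\lambda^+$, of connected subgroups of $C'$ containing $w$. A definable subgroup $P$ meets at most $\lambda$ levels outside $P^0$. So each shell disjoint from $P^0$ contains a shell disjoint from $P$.

Now take $B_0,\dots,B_n\in\D$ with $B_*^0\subsetneq B_0^0\subsetneq\dots\subsetneq B_n^0$, and put $P_i:=\bigcap_{l\geq i}(B_l+B_*)$. These groups are uniformly definable by Fact~\ref{fact:BS}, and $P_i^0=B_i^0$. The sets $Z_i:=P_i\setminus P_{i-1}$ are as required.
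\end{proof}

\section{From Bi-Additive Maps to Semifields}\label{sec:window}

\noindent
A \textbf{semifield} is an abelian group with a bi-additive multiplication and an identity element $1\neq0$, such that the maps $L_a\colon x\mapsto ax$ and $R_a\colon x\mapsto xa$ are bijective for all $a\neq0$.

\emph{In this section $T$ is distal, $V$, $V'$, $W$ are dp-minimal $p$-spaces, and $(x,y)\mapsto xy$ is a definable bi-additive map $V\times V'\to W$ which does not vanish on $V^0\times V'^0$.} We shall prove:

\begin{prop}\label{prop:semifield}
An infinite dp-minimal semifield of characteristic $p$ is interpretable in $\M^{\Sh}$.
\end{prop}

\subsection{Avoiding the zeros}

\begin{lemma}\label{lem:box}
There are shells $I\subseteq V$ and $I'\subseteq V'$ with $xy\neq0$ for all $x\in I$, $y\in I'$.
\end{lemma}

\begin{proof}
Take $x_*\in V^0$ with $x_*V'^0\neq0$, and let $B_*':=\{y\in V':x_*y=0\}$. Then $(B'_*)^0\neq V'^0$. By (L1) and (L2) there is a definable subgroup $B_*$ of $V$ with $x_*\in B_*^0\neq V^0$. For $y\notin B'_*$, the group $K_y:=\{x\in V:xy=0\}$ omits $x_*$, so $K_y^0\subseteq B_*^0$. Hence $K_y$ meets only finitely many cosets of $B_*$. By compactness their number is at most some $k$ independent of $y$.

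Take $Z_1,\dots,Z_n\subseteq V$ and $Z'_1,\dots,Z'_n\subseteq V'$ as in Lemma~\ref{lem:shells}, for $B_*$ and $B'_*$ respectively, and put
$$X_i:=\{y\in V'\setminus B'_*:K_y\cap Z_i\neq\emptyset\}.$$
No point lies in more than $k$ of the $X_i$. If the lemma fails, then all $X_i\cap Z'_j$ are nonempty. So $V'$ has a grid, contradicting Fact~\ref{fact:grid}.
\end{proof}

\noindent
Fix such shells $I=H_1\setminus H_0$ and $I'=H'_1\setminus H'_0$, and let $S$, $S'$ be their sets of levels.

\begin{lemma}\label{lem:f}
There is a function $f$ with $\ell(xy)=f(\ell(x),\ell(y))$ for $x\in I$, $y\in I'$. In each variable separately, $f$ is strictly increasing with convex image, and hence continuous.
\end{lemma}

\begin{proof}
Let $y\in I'$. The kernel of $x\mapsto xy\colon H_1\to W$ lies in $H_0$. If $C$ is connected and $H_0y\subseteq C\subseteq H_1y$, then the preimage $P$ of $C$ in $H_1$ is connected, since $P^0y=C$ and $P^0$ contains $H_0$ and thus the kernel. So taking images and preimages matches the connected groups between $H_0$ and $H_1$ with those between $H_0y$ and $H_1y$. Therefore $x\mapsto xy$ maps $I$ onto the shell $H_1y\setminus H_0y$, and $x\prec x'\Leftrightarrow xy\prec x'y$ for $x,x'\in I$. The same holds in the other variable.
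\end{proof}

\subsection{Localization}
Fix $x_0\in I$ and $y_0\in I'$ whose levels $s_0$, $t_0$ are not the least elements of $S$, $S'$, and put $r_0:=f(s_0,t_0)$. We choose strictly increasing sequences $(a_n)$, $(a'_n)$, $(a''_n)$ and strictly decreasing sequences $(b_n)$, $(b'_n)$, $(b''_n)$, in $S$, $S'$, $f(S,t_0)$ respectively, with $a_n<s_0<b_n$, $a'_n<t_0<b'_n$, $a''_n<r_0<b''_n$, and
\begin{align}
a''_n&<f(a_{n+1},a'_{n+1}),& f(b_{n+1},b'_{n+1})&<b''_n,\label{eq:w1}\\
f(a_n,b'_{n+1})&<a''_{n+1},& b''_{n+1}&<f(b_n,a'_{n+1}),\label{eq:w2}\\
f(b_{n+1},a'_n)&<a''_{n+1},& b''_{n+1}&<f(a_{n+1},b'_n).\label{eq:w3}
\end{align}
To pass from $n$ to $n+1$, first take $a''_{n+1}<r_0$ above $a''_n$, $f(a_n,t_0)$ and $f(s_0,a'_n)$, and take $b''_{n+1}$ symmetrically. All six inequalities then hold with $s_0$ in place of $a_{n+1}$, $b_{n+1}$ and $t_0$ in place of $a'_{n+1}$, $b'_{n+1}$. By density and separate continuity we can move these four points, one at a time, while keeping the inequalities.

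Define the subgroups
\begin{align*}
V^+&:=\{x\in V^0:\ell(x)<b_n\text{ for all }n\},\\
V^-&:=\{x\in V^0:\ell(x)\leq a_n\text{ for some }n\},
\end{align*}
and similarly $V'^\pm$ and $W^\pm$. Thus $H_0\subseteq V^-\subsetneq V^+\subseteq H_1$. The group $V^+$ is a countable intersection of connected groups, so it is connected. By (L1), $V^+/V^-$ is infinite. Likewise $V'^+$ is connected.

Let $y\in V'^+\setminus V'^-$. By \eqref{eq:w1}, the map $x\mapsto xy$ sends $V^+\setminus V^-$ into $W^+\setminus W^-$. It is onto $W^+\setminus W^-$, because $Iy$ is a shell and, by \eqref{eq:w2}, every level of $W^+\setminus W^-$ lies strictly between $f(a_n,\ell(y))$ and $f(b_n,\ell(y))$ for all $n$. A group is generated by the complement of any proper subgroup, so $V^+y=W^+$ and $V^+V'^+\subseteq W^+$. For the same reason \eqref{eq:w2} gives
\begin{equation}\label{eq:small}
x\in V^0,\ \ell(x)\leq a_n,\ y\in V'^+\quad\Longrightarrow\quad\ell(xy)<a''_{n+1},
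\end{equation}
so $V^-V'^+\subseteq W^-$. By \eqref{eq:w3}, the same statements hold with the two variables interchanged. We thus get an induced bi-additive map
$$V^+/V^-\times V'^+/V'^-\longrightarrow W^+/W^-$$
which is bijective in each variable when the other is fixed and nonzero. The usual isotopy trick now shows that the rule
$$(xy_0)*(x_0y):=xy\qquad(x\in V^+,\ y\in V'^+)$$
makes $W^+/W^-$ an infinite semifield with identity element $x_0y_0+W^-$.

\subsection{Definability}
A group $B\in\D_W$ may contain elements of much higher level than those of $B^0$. The bi-additive map lets us remove them.

\begin{lemma}\label{lem:sandwich}
There is a definable family of subgroups of $W$ which, for all $r<r'$ in $f(S,t_0)$, has a member $U$ with
$$\{w\in W^0:\ell(w)\leq r\}\subseteq U\subseteq\{w\in W^0:\ell(w)<r'\}.$$
\end{lemma}

\begin{proof}
Write $r=f(s,t_0)$. Take $P\in\D_W$ such that $P^0$ contains level $r$ and omits level $r'$. By (L1) and continuity there are $s_1>s$ in $S$ and $t_1>t_0$ in $S'$ such that $P^0$ contains level $f(s_1,t_1)$. Take $B\in\D_V$ such that $B^0$ contains level $s$ and omits $s_1$, and a connected $C\subseteq V'$ which contains level $t_0$ and omits $t_1$. Since $B^0$ and $C$ are generated by their elements in $I$ and $I'$, we have $B^0C\subseteq P^0$.

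By compactness, $B_1:=\{x\in B:xC\subseteq P\}$ has finite index in $B$. So it is the intersection of finitely many groups $\{x\in B:xy\in P\}$, and is uniformly definable by Fact~\ref{fact:BS}. For $x\in B_1$ the group $xC$ is connected, hence contained in $P^0$. Thus $U:=B_1y_0$ satisfies $B^0y_0\subseteq U\subseteq P^0$. This suffices, since $B^0y_0$ is connected and has an element of level $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:semifield}]
By Lemma~\ref{lem:sandwich}, $W^+$ is the intersection, and $W^-$ the union, of a chain of uniformly definable subgroups. So both are definable in $\M^{\Sh}$, and $W^+/W^-$ is dp-minimal there by Fact~\ref{fact:Sh}.

Take a definable subgroup $U\subseteq W^-$ containing all elements of level $\leq a''_1$. The kernels of $x\mapsto xy_0$ on $V^+$ and of $y\mapsto x_0y$ on $V'^+$ lie in $H_0$ and $H'_0$. By \eqref{eq:small} and its counterpart, the type-definable set
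$$\big\{(xy_0,\ x_0y,\ xy+U):x\in V^+,\ y\in V'^+\big\}$$
is therefore the graph of a function $W^+\times W^+\to W/U$. By compactness it is contained in the graph of a definable partial function. Hence $*$ is definable in $\M^{\Sh}$.
\end{proof}

\section{Distal Semifields}\label{sec:semifields}

\noindent
The goal of this section is the following.

\begin{prop}\label{prop:nosemifield}
No infinite dp-minimal semifield of positive characteristic is interpretable in a distal structure.
\end{prop}

\noindent
\emph{Towards a contradiction, in this section we assume that $T$ is distal and that $D$ is an infinite definable dp-minimal semifield of characteristic $p$.} Endomorphisms and subgroups refer to the additive group. We shall contradict Fact~\ref{fact:CS}(2) by means of the next observation.

\begin{lemma}\label{lem:field}
A semifield in which each $L_a$ and each $R_b\circ R_a$ is of the form $R_c$ is a field.
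\end{lemma}

\begin{proof}
Evaluating at $1$ gives $L_a=R_a$ and $R_b\circ R_a=R_{ab}$.
\end{proof}

\subsection{The valuation}
The group $D^0$ is nonzero and invariant under all $R_a$, so $D$ is connected. Definable automorphisms of the group $D$ preserve $\preccurlyeq$. Hence, with $\OO:=\{x:x\preccurlyeq1\}$ and $\m:=\{x:x\prec1\}$, for $a\neq0$ we have
$$a\OO=\OO a=\{x:x\preccurlyeq a\},\qquad a\m=\m a=\{x:x\prec a\}.$$
Each $\m a$ is a union of connected subgroups. The maps $R_a$ with $a\neq0$ can carry any level to any other, so there is no least level.

\begin{lemma}\label{lem:sharp}
To each definable subgroup $B$ of $D$ one can assign a definable subgroup $B^\sharp$ of finite index in $B$ with $\m B^\sharp\subseteq B^0$. If $B$ ranges over a definable family, then the $B^\sharp$ can be taken to form a definable family.
\end{lemma}

\begin{proof}
Take $k$ as in Fact~\ref{fact:compare} for the family of all $L_a^{-1}(B)$. We claim that for nonzero $\eps\in\m$, the group $P:=L_\eps^{-1}(B)$ satisfies $[B:B\cap P]\leq k$. We have $P^0=L_\eps^{-1}(B^0)\supseteq B^0$. If this inclusion is strict, then $[P:B\cap P]$ is infinite and the claim follows.

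Suppose $P^0=B^0$, and take a connected $C$ with $\eps\in C\subseteq\m$. Since $CB^0\subseteq B$, compactness gives a definable $B'$ of finite index in $B$ with $CB'\subseteq B$. Each $Cx$ is connected, so $CB'\subseteq B^0$, and hence $B'\subseteq P^0=B^0$. Thus $B/B^0$ is finite. It is isomorphic to $P/P^0$, so $[B:B\cap P]=[P:B\cap P]$, and the claim follows again.

Now let $B^\sharp$ be the intersection of those groups $B\cap L_a^{-1}(B)$, $a\in D$, which have index $\leq k$ in $B$. It has finite index by Fact~\ref{fact:BS}. For $x\in B^\sharp$ the claim gives $\m x\subseteq B$, and so $\m x\subseteq B^0$.
\end{proof}

\begin{lemma}\label{lem:O1}
There is a definable subgroup $\OO_1$ with $\m\subseteq\OO_1\subseteq\OO$. Every such subgroup has connected component $\m$.
\end{lemma}

\begin{proof}
Let $\OO_1:=\bigcap\{B^\sharp:B\in\D_D,\ 1\in B^\sharp\}$. If $1\in B^\sharp$, then $\m\subseteq B^0\subseteq B^\sharp$; so $\m\subseteq\OO_1$. Given $y\succ1$, take $y'$ with $1\prec y'\prec y$, and $B\in\D_D$ with $1\in B^0$ and $y'\notin B^0$. Then $y\notin B^\sharp$, as $y'\in\m y$. So $\OO_1\subseteq\OO$. For the last statement, note that $\m$ is a union of connected groups, and that by (L1) no connected subgroup of $\OO$ contains $1$.
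\end{proof}

\noindent
We now distinguish two cases, which correspond to a discrete and a dense valuation.

\subsection{The locally compact case}
\emph{In this subsection $\OO_1/\m$ is infinite.} Let $B$ be a proper definable subgroup of finite index in $\OO_1$. For $x\in\OO\setminus\m$ and $b\in\OO\setminus B$ there is $a\asymp1$ with $ab=x$. Hence $\m=\bigcap_{a\asymp1}aB$. By Fact~\ref{fact:BS} it follows that $\m$, and then also $\OO=\{a:a\m\subseteq\m\}$, are definable in $\M^{\Sh}$. So $J:=\OO/\m$ is an infinite dp-minimal semifield interpretable in $\M^{\Sh}$.

We make $J$ a locally compact group by declaring the infinite profinite group $\Lambda:=B/\m$ to be open. By Lemma~\ref{lem:O1}, the compact open subgroups of $J$ are the groups $P/\m$ with $P$ definable in $\M$ and $\m\subseteq P\subseteq\OO$. So the maps $L_a$, $R_a$ with $0\neq a\in J$ are topological automorphisms. Since $\m P\subseteq\m$ for such $P$, compactness also gives:
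\begin{equation}\label{eq:cont}
\text{if $U$, $U'$ are compact open subgroups, then $yU'\subseteq U$ for all $y$ near $0$.}
\end{equation}
In the rest of this subsection ``definable'' refers to $\M^{\Sh}$. Note that Facts~\ref{fact:compare} and~\ref{fact:BS} do not require saturation.

\begin{claim}\label{cl:open}
An infinite definable subgroup $P$ of $J$ is uncountable, and is open if it is closed.
\end{claim}

\begin{proof}
The finite intersections $U$ of the groups $a\Lambda$, $a\neq0$, are uniformly definable and have trivial intersection. So the indices $[P:P\cap U]$ have no finite bound. By Fact~\ref{fact:compare}, $P\cap U$ has finite index in the infinite profinite group $U$ for some $U$.
\end{proof}

\begin{claim}\label{cl:kernel}
A nonzero continuous definable endomorphism $A$ of $J$ has finite kernel.
\end{claim}

\begin{proof}
For $x\in J$ the group $\{u\in\Lambda:xu\in\Lambda\}$ is open. By Fact~\ref{fact:BS}, those of these groups which have index $\leq n$ in $\Lambda$ share an element $u_n\neq0$. Hence $J=\bigcup_nR_{u_n}^{-1}(\Lambda)$ is $\sigma$-compact.

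Suppose $P:=\ker A$ is infinite. By Claim~\ref{cl:open} it is open. So $A(J)$ is countable, and therefore finite by the same claim. By Fact~\ref{fact:BS}, $\bigcap_{a\neq0}aP$ has finite index in $J$. But this intersection is trivial: given $b\notin P$, every $x\neq0$ has the form $ab$.
\end{proof}

\begin{claim}\label{cl:lipschitz}
For $A$ as in Claim~\ref{cl:kernel} there is a compact $K\subseteq J\setminus\{0\}$ with $A(y)\in yK$ for all $y$ near $0$.
\end{claim}

\begin{proof}
The map $A$ is injective on some compact open subgroup $U_0$, and $A(U_0)$ is open by Claim~\ref{cl:open}. So on $U_0$ it multiplies Haar measure by a constant $\rho>0$. Consider the uniformly definable maps
$$\psi=\theta^{-1}\circ A\circ\theta,\qquad\text{where $\theta=L_y\circ L_z$ with $y,z\neq0$ and $\theta(\Lambda)\subseteq U_0$.}$$
Each $\psi$ is injective on $\Lambda$ and multiplies measure by $\rho$ there.

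Let $U$ be an open subgroup of $\Lambda$. The indices of $U\cap\psi(U)$ in $\psi(U)$ and in $U$ have ratio $\rho$, so by Fact~\ref{fact:compare} both are bounded independently of $\psi$. The first of them equals $[U:U\cap\psi^{-1}(U)]$. Fact~\ref{fact:BS} thus gives an open subgroup $U^*\subseteq U$ with
$$U^*\subseteq\psi(U)\quad\text{and}\quad\psi(U^*)\subseteq U\qquad\text{for all }\psi.$$

Take $0\neq b\in\Lambda^*$, an open subgroup $U\subseteq\Lambda$ with $b\notin U$, and $z$ with $zb=1$. Then $\psi(b)\in\Lambda\setminus U^*$ for all $\psi$. By \eqref{eq:cont}, all $y\neq0$ near $0$ satisfy $y(z\Lambda)\subseteq U_0$, and then $A(y)=A(\theta(b))=y(z\psi(b))$. So $K:=z(\Lambda\setminus U^*)$ works.
\end{proof}

\noindent
Now let $A$ be a nonzero continuous definable endomorphism of $J$, and write $A(y)=y\,a(y)$ for $y\neq0$. By Claim~\ref{cl:lipschitz}, $a(y)$ has a cluster point $c$ as $y\to0$. Since $(A-R_c)(y)=y(a(y)-c)$, the same claim shows that $A-R_c=0$. By Lemma~\ref{lem:field}, $J$ is a field. This contradicts Facts~\ref{fact:CS}(2) and~\ref{fact:Sh}.

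\subsection{The case of a finite residue group}
\emph{In this subsection $\OO_1/\m$ is finite.} Then $\m$ is definable, and hence so are $\OO=\{a:a\m\subseteq\m\}$ and $\preccurlyeq$. By Lemma~\ref{lem:O1}, $\OO/\m$ is finite. So the groups $\OO y/\m y$ with $y\neq0$ all have the same finite order, and each $\m y$ is connected.

Moreover, $B/B^0$ is finite for every definable subgroup $B$. Indeed, any $x\in B^\sharp\setminus B^0$ satisfies $\m x=B^0$. So all such $x$ have the same level, and if there is one, then $B^\sharp/B^0\subseteq\OO x/\m x$.

We call $w\neq0$ a \emph{supremum} of a set $X\subseteq D$ if $X\subseteq\OO w$, but $X\not\subseteq\OO w'$ for all nonzero $w'\prec w$. For example, $w$ is a supremum both of $\OO w$ and of $\m w$.

\begin{lemma}\label{lem:jump}
Let $A$ be a definable endomorphism of $D$, let $y\neq0$, and let $w$ be a supremum of $A(\OO y)$. Then $A$ induces a bijection $\OO y/\m y\to\OO w/\m w$.
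\end{lemma}

\begin{proof}
The connected group $A(\m y)$ lies in $\OO w$, hence in $\m w$ by (L1). Let $K:=\ker A$. Since $A(\OO y)\neq0$, we have $K^0\subseteq\m y$, so each fiber of $A$ meets only finitely many cosets of $\m y$.

If $C$ is connected and contains $y$, then $A(C)$ is downward closed and contains $A(\OO y)$, so $A(C)\supseteq\m w$. Take a connected $C'\subsetneq C$ containing $y$. As $C'$ contains $K^0$ and has infinite index in $C$, we get $A(C)\supsetneq A(C')\supseteq\m w$. Therefore $A(C)\supseteq\OO w$.

Thus the fiber over any point of $\OO w$ meets every such $C$. These groups form a chain with intersection $\OO y$, so the fiber meets $\OO y$. The induced map is therefore a surjection between finite groups of the same order.
\end{proof}

\noindent
Fix a nonzero definable endomorphism $A$ of $D$, with kernel $K$, and write $A(y)=y\,a(y)$ for $y\neq0$. Call $y\neq0$ \emph{regular} if no element of $K$ has the same level as $y$. This is a definable condition, and:
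\begin{enumerate}
\item[(R1)] if $y$ is regular, then $A(y)$ is a supremum of $A(\OO y)$;
\item[(R2)] if $y\neq0$ is not regular, then $A(\OO y)=A(\m y)$.
\end{enumerate}
To see this, note that if $A(\OO y)=A(\m y)$, then $K$ meets $y+\m y$ and $y$ is not regular. Otherwise $A(\OO y)$ is a proper finite extension of the connected group $A(\m y)$, so it has an element $w$ of largest level. Lemma~\ref{lem:jump} then shows that $y$ is regular and $A(y)\asymp w$.

\begin{lemma}\label{lem:slope}
Let $y$ be regular and $c:=a(y)$. There is a nonzero $\eps\in\m$ such that $a(y')-c\preccurlyeq c\eps$ for all $y'\asymp y$.
\end{lemma}

\begin{proof}
By (R1), $A':=A-R_c$ maps $\OO y$ into $\OO(yc)$. Since $A'(y)=0$, Lemma~\ref{lem:jump} shows that $yc$ is not a supremum of $A'(\OO y)$. So $A'(\OO y)\subseteq\OO\big(y(c\eps)\big)$ for some nonzero $\eps\in\m$. For $y'\asymp y$ this gives $y'(a(y')-c)\preccurlyeq y'(c\eps)$.
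\end{proof}

\begin{lemma}\label{lem:finite}
As $y$ ranges over the regular elements, $a(y)$ takes only finitely many levels.
\end{lemma}

\begin{proof}
Below $\eps$ ranges over $\m\setminus\{0\}$. For $c\neq0$ put
$$Y(c,\eps):=\big\{y\text{ regular}:a(y')-c\preccurlyeq c\eps\text{ for all }y'\asymp y\big\}.$$
These sets are uniformly definable unions of levels, and they increase with $\eps$. Let $d=a(y)$ for some regular $y$. By Lemma~\ref{lem:slope}:
\begin{equation}\label{eq:nonempty}
\text{for each $c\in d+\m d$ there is $\eps$ with $Y(c,\eps)\neq\emptyset$.}
\end{equation}
We claim that, on the other hand:
\begin{equation}\label{eq:empty}
\text{for each $\eps$ there is $c\in d+\m d$ with $Y(c,\eps)=\emptyset$.}
\end{equation}
Suppose this fails for $\eps$. For $u\in\m d$, the set $Y(d+u,\eps)$ depends only on the class of $u$ in the infinite $p$-space $\m d/\OO(d\eps)$, and distinct classes give disjoint nonempty sets. Preorder the classes by inclusion of the downward closures of these sets. By Corollary~\ref{cor:order}, infinitely many of the sets, say $Y_1,Y_2,\dots$, have the same downward closure. This closure has no largest level, since the $Y_i$ are disjoint. So for each $n$ there are $u_0\prec\dots\prec u_n$ such that each $\OO u_j\setminus\OO u_{j-1}$ meets each of $Y_1,\dots,Y_n$. This is a grid, which proves \eqref{eq:empty}.

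Now suppose the lemma fails. Given $n$, take values $d_1,\dots,d_n$ of $a$ at regular elements, with distinct levels. Using \eqref{eq:empty} and \eqref{eq:nonempty} alternately, choose $\eps_0\prec\dots\prec\eps_n$ and $c_{ij}\in d_i+\m d_i$ such that $c_{ij}$ lies in
$$X_j:=\big\{c\neq0:Y(c,\eps_{j-1})=\emptyset,\ Y(c,\eps_j)\neq\emptyset\big\}\qquad(1\leq i,j\leq n).$$
The sets $X_j$ are pairwise disjoint, and so are the sets $d_i+\m d_i$. Again we have a grid.
\end{proof}

\begin{lemma}\label{lem:injective}
The map $A$ is injective.
\end{lemma}

\begin{proof}
We first show that $K$ is finite. Let $0\neq w\in A(D)$. The fiber over $w$ is a finite union of nonzero cosets of $K^0$, so it has an element $y$ of least level. By (R2), $y$ is regular. Let $d$ be of least level among the values in Lemma~\ref{lem:finite}. If $0\neq\kappa\in K^0$, then $y\succ\kappa$, and hence $w=y\,a(y)\succ\kappa d$. But the nonzero connected group $A(D)$ has nonzero elements of arbitrarily low level. So $K^0=0$, and $K$ is finite.

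Suppose $0\neq\kappa\in K$. By Lemma~\ref{lem:finite} there is a nonzero $y_1\prec\kappa$ such that all elements of $Z:=\{y:y_1\preccurlyeq y\prec\kappa\}$ are regular, and every level taken by $a$ on $Z$ is taken cofinally in $Z$. Let $c$ represent the largest of these levels. Then $A(y)\preccurlyeq yc\prec\kappa c$ for all $y\in Z$, and $A(y)\asymp yc$ for cofinally many $y\in Z$. Since $Z$ generates $\m\kappa$, it follows that $\kappa c$ is a supremum of $A(\m\kappa)$. By (R2) this group equals $A(\OO\kappa)$. So $A$ is injective on $\OO\kappa/\m\kappa$ by Lemma~\ref{lem:jump}, contradicting $A(\kappa)=0$.
\end{proof}

\noindent
For any definable endomorphism $A$ of $D$, the map $A-R_{A(1)}$ vanishes at $1$, so it is zero by Lemma~\ref{lem:injective}. By Lemma~\ref{lem:field}, $D$ is a field, contradicting Fact~\ref{fact:CS}(2). Both cases being impossible, Proposition~\ref{prop:nosemifield} follows. \qed

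\section{Dp-Minimal Groups and Rings}\label{sec:groups}

\subsection{Bi-additive maps}
We can now prove the second theorem stated in the introduction. Its conclusion, like that of the Main Theorem, descends from an elementary extension, so we may work in $\M$.

\begin{theorem}\label{thm:bilinear}
Suppose $T$ is distal. Let $V$, $V'$, $W$ be definable dp-minimal abelian groups, and let $\beta\colon V\times V'\to W$ be definable and bi-additive with $N\beta=0$, where $N\geq1$. Then $\beta$ vanishes on $B\times B'$ for some definable subgroups $B\subseteq V$, $B'\subseteq V'$ of finite index.
\end{theorem}

\begin{proof}
Suppose first that $N=p$. Then $\beta$ induces a bi-additive map of dp-minimal $p$-spaces
$$V/pV\times V'/pV'\longrightarrow\{w\in W:pw=0\}.$$
By Propositions~\ref{prop:semifield} and~\ref{prop:nosemifield} and distality of $\M^{\Sh}$, this map vanishes on the product of the connected components. Now use compactness.

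In general we use induction on $N$, the case $N=1$ being trivial. If $N=pN'$, then by the first part $N'\beta$ vanishes on a product of definable subgroups of finite index. Apply the inductive hypothesis to the restriction of $\beta$ to this product.
\end{proof}

\begin{cor}\label{cor:rings}
Let $R$ be a dp-minimal ring of positive characteristic, not necessarily associative or unital, which is interpretable in a distal structure. Then $R$ has a definable additive subgroup of finite index on which the multiplication is zero.
\end{cor}

\noindent
The fields $\mathbb R$ and $\mathbb Q_p$ show that the hypothesis $N\beta=0$ cannot be dropped from Theorem~\ref{thm:bilinear}.

\subsection{Proof of the Main Theorem}
Let $T$ be distal and let $G$ be a definable dp-minimal group. Every dp-minimal group has an invariant f-generic type (see \cite[Section~2.2]{Stonestrom}), and in a distal theory all invariant types are distal. So the following applies to $G$.

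\begin{fact}[Stonestrom {\cite[Theorem~3]{Stonestrom}}]
A dp-minimal group with a distal f-generic type is virtually nilpotent.
\end{fact}

\noindent
Hence the Fitting subgroup of $G$ has finite index and is nilpotent, say of class $c$. It is definable, since it consists of the $g$ such that all left-normed commutators of length $c+1$ in conjugates of $g$ are trivial. We may thus assume that $G$ is nilpotent, and argue by induction on its class.

By the inductive hypothesis for $G/Z(G)$, after passing to a definable subgroup of finite index we may assume that $G$ has class at most~$2$. The commutator then induces a definable bi-additive map
$$\beta\colon G/Z(G)\times G/Z(G)\longrightarrow Z(G)$$
of dp-minimal abelian groups. As in~\cite{SimonOrdered}, apply Fact~\ref{fact:compare} to the centralizers of elements of $G$, and put $N:=k!$. For $g,h\in G$ we get $[g^N,h]=1$ or $[g,h^N]=1$, and in either case $[g,h]^N=1$. So Theorem~\ref{thm:bilinear} applies to $\beta$. With $B$, $B'$ as in that theorem, the preimage of $B\cap B'$ in $G$ is a definable abelian subgroup of finite index. \qed

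\medskip\noindent
A dp-minimal theory with no infinite totally indiscernible set of elements is distal~\cite{SimonDistal}. The Main Theorem therefore has the following consequence.

\begin{cor}
Let $G$ be a sufficiently saturated dp-minimal expansion of a group. If $G$ is not virtually abelian, then it has an infinite totally indiscernible subset.
\end{cor}

\subsection{Beyond distality}
Simonetta's group shows that distality cannot be omitted from the Main Theorem. It cannot be replaced by stability either. The automorphisms in the next example are of the kind used for pure exact sequences in the proof of \cite[Theorem~4.2]{ACGZ}.

\begin{example}
Let $K$ be an uncountable algebraically closed field of characteristic $p$, and let $G$ be the pure group on $K\times K$ with
$$(a,b)\cdot(a',b')=\big(a+a',\ b+b'+a(a')^p\big).$$
Then $G$ is $\aleph_1$-saturated of finite Morley rank, with center $Z=\{0\}\times K$. The centralizer of a non-central element is a finite extension of $Z$, so $G$ is not virtually abelian.

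For every additive map $h\colon K\to K$, definable or not, $(a,b)\mapsto(a,b+h(a))$ is an automorphism of $G$. Let $X\subseteq G$ be definable over $(a_1,b_1),\dots,(a_n,b_n)$. If $a$ is not in the finite group $\langle a_1,\dots,a_n\rangle$, then we can make $h$ vanish on the $a_i$ and take any given value at $a$. So outside finitely many cosets of $Z$, the set $X$ is a union of cosets of $Z$. As $K$ is strongly minimal, $X$ is a finite boolean combination of points and cosets of $Z$. Hence $G$ is VC-minimal, and so dp-minimal~\cite{DGL}.
\end{example}

\noindent
We have used throughout that connected subgroups form a chain, and we do not know what happens in higher rank.

\begin{problem}
Does Theorem~\ref{thm:bilinear} hold for abelian groups of finite dp-rank?
\end{problem}

\end{document}
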